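\documentclass[10pt]{article}
\usepackage{amsmath,amsthm,amssymb}
\usepackage[margin=80pt]{geometry}
\usepackage[colorlinks]{hyperref}

\newtheorem{Theorem}{Theorem}
\newtheorem{Proposition}{Proposition}
\newtheorem{Lemma}{Lemma}
\newtheorem{Remark}{Remark}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\EE}{\mathcal{E}}
\newcommand{\MM}{\mathfrak{M}_{K^2,\chi}}
\newcommand{\Sym}{\operatorname{Sym}}

\title{\bf Simply connected surfaces with maximal Picard number\\ from the Noether line to positive signature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Persson found surfaces of general type with maximal Picard number on the Noether line, and Bin and Lorenzo found one for each admissible pair with $K^2\le\frac52\chi-11$. We construct simply connected surfaces with maximal Picard number for all admissible pairs with $\chi\ge557$ and $K^2\le\frac{97}{12}\chi-278$. In particular, such surfaces can have positive signature, and every simply connected non-spin minimal surface of general type with non-positive signature and large $\chi$ is homeomorphic to one of them. We also prove that every minimal surface of general type with $K^2\le\frac52\chi-11$ can be deformed to a surface with maximal Picard number.
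\end{abstract}

{\footnotesize\noindent\textbf{Mathematics Subject Classification (2020):} 14J29, 14C22, 14J10.\\
\textbf{Key words:} Picard number, Surfaces of general type, Geography, Fibrations.}

\section{Introduction}

The Picard number $\rho(X)$ of a smooth complex projective surface $X$ is the rank of its N\'eron--Severi group. It satisfies $\rho(X)\le h^{1,1}(X)$, and when equality holds one says that $X$ has maximal Picard number. Equality means that $H^{2,0}(X)\oplus H^{0,2}(X)$ is defined over $\mathbb Q$. This is automatic if $p_g(X)=0$, but it is a very strong condition when $p_g(X)$ is large; see Beauville's survey \cite{Be2}. The basic problem is to decide for which numerical invariants, which topological types and which deformation types the bound is attained.

Call a pair of positive integers $(K^2,\chi)$ admissible if $2\chi-6\le K^2\le9\chi$, and let $\MM$ be the moduli space of canonical models of surfaces of general type with these invariants. On the Noether line $K^2=2\chi-6$, every connected component of $\MM$ contains a surface with maximal Picard number. This is due to Persson \cite{Pe2} when $6\nmid\chi$, and to Bin and Lorenzo \cite{BL1} in the remaining cases. The latter paper also gives one example for each admissible pair with $K^2\le\frac52\chi-11$. Sequences of examples whose slopes $K^2/\chi$ tend to $4$ appear in \cite{Pe2,BL2}, and further fibred examples in \cite{AS,So}. Some ball quotients have maximal Picard number \cite{CKY,DR}, but their fundamental groups are infinite. Without the condition on $\rho$, simply connected surfaces fill most of the region $K^2\le8\chi$ by \cite{Pe1}. The first ones with positive signature $K^2-8\chi$ were found in \cite{MT,Ch}. We know of no earlier simply connected surface of general type that has both positive signature and maximal Picard number.

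Our surfaces carry a fibration whose fibre components, together with one ample class, span $H^{1,1}$, as happens for Shioda's elliptic modular surfaces \cite{Sh}. As in \cite{Pe2,BL1}, we start from special branch curves and make a base change. The main new ingredients are two pencils of cyclic triple covers of $\PP^1$, of genus $3$ and $4$, which tolerate many non-Galois base changes. The ramification of the base change controls the slope, and a cubic twist at three fibres kills the fundamental group. Our main result is the following.

\begin{Theorem}\label{Main}
Let $(K^2,\chi)$ be an admissible pair such that $\chi\ge557$ and $12K^2\le97\chi-3325$. Then $\MM$ contains a canonical model whose minimal resolution is simply connected and has maximal Picard number.
\end{Theorem}

Thus every rational number in $(2,\frac{97}{12})$ is the slope, and every integer is the signature, of infinitely many simply connected minimal surfaces of general type with maximal Picard number. Together with Freedman's theorem, the constructions have a topological consequence.

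\begin{Theorem}\label{Homeo}
Let $X$ be a simply connected, non-spin, minimal surface of general type with non-positive signature and $\chi(\OO_X)\ge3325$. Then $X$ is orientedly homeomorphic to a minimal surface of general type with maximal Picard number.
\end{Theorem}

In the region studied in \cite{BL1} we can prescribe the deformation type as well, for regular and irregular surfaces alike. This extends Persson's theorem, in its full strength, from a line to a sector.

\begin{Theorem}\label{Deform}
Let $(K^2,\chi)$ be an admissible pair such that $K^2\le\frac52\chi-11$. Then every connected component of $\MM$ contains a canonical model whose minimal resolution has maximal Picard number.
\end{Theorem}

Two questions are raised at the end of \cite{BL1}. The first, on $\mathfrak M_{11,8}$, is answered positively by Theorem \ref{FirstFam} below. The second, on the components of $\MM$ for $K^2=2\chi-5$, is answered positively for $\chi\ge12$ by Theorem \ref{Deform}. Our methods do not reach slopes between $\frac{97}{12}$ and $9$.

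Section \ref{Covers} provides the covers of $\PP^1$ used as base changes. Section \ref{Basics} gives a numerical criterion for a fibred surface to have maximal Picard number. In Section \ref{Families} we construct three families of surfaces and deduce Theorems \ref{Main} and \ref{Homeo}. Theorem \ref{Deform} is proved in Section \ref{Near}.

\medskip
\noindent\textbf{Notation and conventions.} We work over $\mathbb C$. A fibration is a surjective morphism with connected fibres from a smooth projective surface to a smooth curve. We write $\widetilde E_6$ and $\widetilde E_8$ for the simple elliptic singularities whose exceptional curve has self-intersection $-3$ and $-1$. Examples are $x^3+y^3+z^3=0$ and $x^2+y^3+z^6=0$. Both have geometric genus $1$. For ADE singularities and double covers we refer to \cite{BHPV}.

\section{Covers of the projective line}\label{Covers}

We need rational functions with prescribed ramification. They are obtained by the classical method of gluing sheets along slits.

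Let $\Gamma$ be a finite graph without loops embedded in $\PP^1$. Let $\mathcal T$ be a tree whose edges are labelled by edges of $\Gamma$. For a vertex $p$ of $\Gamma$, let $\mathcal T_p$ be the forest consisting of all vertices of $\mathcal T$ and of those edges whose label has $p$ as an endpoint. The size of a tree is its number of vertices.

\begin{Lemma}\label{Tree}
There is a morphism $\varphi\colon\PP^1\to\PP^1$, of degree equal to the size of $\mathcal T$ and branched only over vertices of $\Gamma$, whose ramification indices over each vertex $p$ are the sizes of the components of $\mathcal T_p$.
\end{Lemma}

\begin{proof}
We construct by induction a topological branched cover together with a lift $\Gamma_v$ of $\Gamma$ for each vertex $v$ of $\mathcal T$. We require that the lifts of $p$ in $\Gamma_v$ and $\Gamma_w$ coincide exactly when $v,w$ lie in the same component of $\mathcal T_p$, and that the local degree there be the size of that component.

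For a single vertex take the identity. Suppose that a new vertex $w$ is attached to $v$ by an edge labelled $\gamma$. Cut the covering sphere along the lift of $\gamma$ in $\Gamma_v$, cut a new copy of $\PP^1$ along $\gamma$, and glue crosswise. The result is a sphere. The local degrees at the two ends of the slit increase by one, and the others do not change. Let $\Gamma_w$ be the copy of $\Gamma$ on the new sheet, and in every lift replace the cut arc by one of its banks. Finally, apply Riemann's existence theorem.
\end{proof}

\begin{Lemma}\label{Three}
Let $\alpha,\beta,\gamma\ge0$ and $n\ge22+7\alpha+6\beta+5\gamma$ be integers. There is a morphism $\PP^1\to\PP^1$ of degree $n$, branched only over $0,1,\infty$, such that:
\begin{itemize}
\item over $\{0,\infty\}$ all indices are at most $6$, exactly $2\alpha+2\beta$ of them equal $6$, and at least three equal $1$;
\item over $1$ all indices are at most $3$, exactly $2\alpha+\gamma$ of them equal $3$, and at least one equals $2$.
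\end{itemize}
\end{Lemma}

\begin{proof}
Let $\Gamma$ be a triangle with edges $\mathsf a=[0,\infty]$, $\mathsf b=[0,1]$ and $\mathsf c=[\infty,1]$. Consider the path whose labels spell
$$\mathsf{ca}\cdot\mathsf{abac}\cdot(\mathsf{abbaacc})^{\alpha}(\mathsf{abaaac})^{\beta}(\mathsf{abbac})^{\gamma}(\mathsf{abac})^{x}(\mathsf{abaac})^{y}\cdot\mathsf{ab},$$
and attach one more edge $\mathsf c$ at the vertex between the first two letters $\mathsf a$. This tree has size $10+7\alpha+6\beta+5\gamma+4x+5y$, which equals $n$ for suitable $x,y\ge0$.

The indices over $0$, $\infty$ and $1$ are found by deleting the edges $\mathsf c$, $\mathsf b$ and $\mathsf a$ respectively. Each block $\mathsf{abbaacc}$ or $\mathsf{abaaac}$ gives one index $6$ over $0$ and one over $\infty$. All other indices over these two points are at most $5$. The three leaves give indices equal to $1$. Over $1$, each $\mathsf{bb}$ or $\mathsf{cc}$ gives an index $3$, and every other edge $\mathsf b$ or $\mathsf c$ gives an index $2$.
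\end{proof}

\begin{Lemma}\label{Four}
Let $\alpha,\beta,\gamma\ge0$ and $n\ge4+15\alpha+6\beta+3\gamma$ be integers. There is a morphism $\PP^1\to\PP^1$ of degree $n$, branched only over $\pm2,\pm1$, such that:
\begin{itemize}
\item over $\{\pm2\}$ all indices are at most $6$, and exactly $2\alpha+\beta$ of them equal $6$;
\item over $\{\pm1\}$ all indices are at most $3$, exactly $10\alpha+\gamma$ of them equal $3$, and at least one equals $2$.
\end{itemize}
\end{Lemma}

\begin{proof}
Let $\Gamma$ be a path with edges $\mathsf a$ from $-2$ to $2$, $\mathsf b$ from $2$ to $1$, and $\mathsf c$ from $1$ to $-1$. Start with the tree consisting of one edge $\mathsf c$. Call a vertex free if all its edges are labelled $\mathsf c$. At a free vertex we may perform any of the following operations.
\begin{enumerate}
\item Attach five edges $\mathsf a$, and then two edges $\mathsf c$ at each of the five new vertices.
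\item Attach four edges $\mathsf a$, and then an edge $\mathsf b$ at one of the four new vertices and an edge $\mathsf c$ at another.
\item Attach one edge $\mathsf a$, and then an edge $\mathsf b$ and an edge $\mathsf c$ at the new vertex.
\item Attach one or two edges $\mathsf a$, and then an edge $\mathsf c$ at one new vertex.
\end{enumerate}
Each operation creates a free vertex and leaves the existing indices greater than $1$ unchanged. The first adds $15$ vertices, two indices $6$ over $\{\pm2\}$ and ten indices $3$ over $\{\pm1\}$. The second adds $6$ vertices and one index $6$ over $2$. The third adds $3$ vertices and one index $3$ over $1$. The fourth adds $2$ or $3$ vertices. All other new indices are at most $5$ over $\{\pm2\}$ and at most $2$ over $\{\pm1\}$. Apply the first three operations $\alpha,\beta,\gamma$ times, and use the fourth to reach size $n$.
\end{proof}

\section{The Picard number of a fibred surface}\label{Basics}

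Let $f\colon X\to B$ be a fibration with general fibre $F$ of genus $g\ge2$, over a curve of genus $b$. Put $\lambda=\deg f_*\omega_{X/B}$, so that $\chi(\OO_X)=\lambda+(g-1)(b-1)$. For $s\in B$ let $c_s+1$ be the number of irreducible components of the fibre $F_s$, and put
$$r_s=2g-b_1(F_s).$$
By the local invariant cycle theorem for curves, $r_s$ is also the codimension of the subspace of $H^1(F,\mathbb Q)$ fixed by the monodromy around $s$. The next lemma is a version of the Shioda--Tate count.

\begin{Lemma}\label{Criterion}
Suppose that some fibre of $f$ has only rational components and that
\begin{equation}\label{Extremal}
\sum_{s\in B}r_s=2\lambda+2g(1-b).
\end{equation}
Then $q(X)=b$ and $\rho(X)=h^{1,1}(X)=2+\sum_s c_s$.
\end{Lemma}

\begin{proof}
The Albanese map contracts one fibre, hence all of them, so $q(X)=b$. The Euler number of $F_s$ is $2-2g+r_s+c_s$. Therefore $c_2(X)=4(g-1)(b-1)+\sum(r_s+c_s)$, and
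$$h^{1,1}(X)=c_2(X)-2\chi(\OO_X)+2b=2+\sum c_s+\Big(\sum r_s-2\lambda-2g(1-b)\Big).$$
By Zariski's lemma, an ample class and the components of the fibres span a space of dimension $2+\sum c_s$.
\end{proof}

We also record two standard facts.

\begin{Lemma}\label{Simply}
Suppose that $B=\PP^1$.
\begin{itemize}
\item[i)] If $f$ has no multiple fibres and $r_s=2g$ for some $s$, then $X$ is simply connected.
\item[ii)] If $f$ is relatively minimal and $p_g(X)>g(2g-2)$, then $X$ is minimal.
\end{itemize}
\end{Lemma}

\begin{proof}
i) In the absence of multiple fibres, $\pi_1(F)\to\pi_1(X)$ is surjective \cite{X3}. It factors through the fundamental group of a neighbourhood that retracts onto $F_s$. A connected projective curve with $b_1=0$ is simply connected.

ii) The rank $g$ bundle $f_*\omega_X$ has a summand $\OO(a)$ with $a\ge2g-2$. So $K_X$ is linearly equivalent to $aF+Z$ with $Z\ge0$ and $ZF=2g-2$. A $(-1)$-curve $E$ is not contained in a fibre, so it has multiplicity at most $2g-2$ in $Z$. This gives $K_XE\ge a-(2g-2)\ge0$, a contradiction.
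\end{proof}

\section{Three families of surfaces with maximal Picard number}\label{Families}

The first family is fibred in curves of genus $2$. The other two are fibred in curves of genus $3$ and $4$, and are treated together. They give the following results.

\begin{Theorem}\label{FirstFam}
Every admissible pair with $2\chi-5\le K^2\le4\chi-8$ is realized by a simply connected, non-spin, minimal surface of general type with maximal Picard number.
\end{Theorem}

\begin{Theorem}\label{SecondFam}
The same conclusion holds for every pair of integers satisfying one of the following conditions:
$$\text{i)}\quad4\chi-8\le K^2\le\frac{22\chi-527}{3},\qquad\qquad\text{ii)}\quad7\chi+11\le K^2\le\frac{97\chi-3325}{12}.$$
\end{Theorem}

We first deduce Theorems \ref{Main} and \ref{Homeo} from these statements.

\begin{proof}[Proof of Theorem \ref{Main}]
Surfaces on the Noether line are simply connected \cite{Ho}, so the case $K^2=2\chi-6$ follows from \cite[Theorem 2]{BL1}. If $\chi\ge557$, then $(22\chi-527)/3\ge7\chi+10$. Hence Theorems \ref{FirstFam} and \ref{SecondFam} cover all the other pairs.
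\end{proof}

\begin{proof}[Proof of Theorem \ref{Homeo}]
If $X$ lies on the Noether line, it can be deformed to a surface with maximal Picard number by \cite[Theorem 2]{BL1}. Otherwise, since $12K^2\le96\chi\le97\chi-3325$, Theorems \ref{FirstFam} and \ref{SecondFam} give a simply connected non-spin surface with the same $K^2$ and $\chi$. The two intersection forms are odd and indefinite, with the same rank and signature. They are therefore isomorphic, and we conclude by \cite{Fr}.
\end{proof}

\subsection{A family of bidouble covers}

This construction is a variant of those in \cite{BL1}, and we use the formulas of \cite[Section 2]{BL1}.

\begin{proof}[Proof of Theorem \ref{FirstFam}]
Write $4\chi-K^2=2a+6+\eta$ with $a\ge1$ and $\eta\in\{0,1\}$. Put
$$k=2(\chi-a)=K^2-2\chi+6+\eta,$$
so that $k$ is even and $k\ge2$. Let $\varepsilon_1\in\{0,1\}$ be congruent to $a+1$ modulo $2$. Write $k-\varepsilon_1=l+\varepsilon_2$ with $l\ge1$, $l\equiv1\pmod a$ and $0\le\varepsilon_2<a$. Put $c=2-\eta$ and $h_1=(t+1)^{\varepsilon_1}$. Let $h_2$ be a factor of degree $\varepsilon_2$ of $ct^{a+l}-1$ with $h_2(1)\ne0$. On $\PP^1\times\PP^1$, with coordinates $(v,t)$, consider
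\begin{align*}
B_1&=\{v=1\}+\{h_1=0\},\\
B_2&=\{v=ct^l\}+\{h_2=0\},\\
B_3&=\{v=0\}+\{v=\infty\}+\{t^av=1\}+\{t=0\}.
\end{align*}
The bidegrees $(1,\varepsilon_1)$, $(1,k-\varepsilon_1)$ and $(3,a+1)$ are congruent modulo $2$. So these divisors are the branch data of a $\mathbb Z_2^2$-cover. Let $X$ be its minimal resolution.

Apart from transverse crossings of two different $B_i$, and ADE points lying on a single $B_i$, the branch locus has the following singularities.
\begin{itemize}
\item At $(0,0)$, the smooth curve $B_2$ passes through a node of $B_3$.
\item At $(\infty,\infty)$, the curves $B_2$ and $B_3$ are smooth and have contact of order $l$.
\item At each node of $B_1$ or $B_2$, the curve $B_3$ is smooth and transverse to both branches.
\item If $\eta=1$, the three curves pass through $(1,1)$ with distinct tangents.
\end{itemize}
No other point lies on all three curves, because $\gcd(a,l)=1$. The first three types give at worst ADE singularities by \cite[Corollary 1]{BL1}. The last one gives a singularity $\frac14(1,1)$, which lowers $K^2$ by one and does not change $\chi$ \cite{Ca}. Hence
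$$\chi(\OO_X)=a+\tfrac k2=\chi,\qquad K_X^2=2(k+a-3)-\eta=K^2.$$
Moreover, $2K_X$ is the pull-back of $\OO(1,k+a-3)-\eta E$, where $E$ is the exceptional curve of the blow-up at $(1,1)$. Since $K^2\ge1$, this class is nef. So $X$ is minimal of general type.

The coordinate $t$ defines a genus $2$ fibration with $\lambda=\chi+1$. Put $u=t^av$. The Jacobian of the generic fibre is isogenous to the product of its two elliptic quotients
$$w^2=t\,h_1\,u(u-1)(u-t^a),\qquad w^2=t\,h_2\,u(u-1)(u-ct^{a+l}).$$
These have $a+2$ and $a+l+2$ places of bad reduction. The reduction is additive at the zeros of $th_1$, respectively $th_2$, and multiplicative at the other bad places. At $t=\infty$ this is because $1+\varepsilon_1+a$ and $1+\varepsilon_2+a+l$ are even. An additive place contributes $2$ to $r_s$ and a multiplicative one contributes $1$. Thus $r_0=4$ and
$$\sum r_s=(a+3+\varepsilon_1)+(a+l+3+\varepsilon_2)=2\lambda+4.$$
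A genus $2$ fibration has no multiple fibres. By Lemmas \ref{Criterion} and \ref{Simply}, the surface $X$ has maximal Picard number and is simply connected.

If $\eta=1$, then $K^2$ is odd. If $\eta=0$, the fibre over a root of $2t^l=1$ consists of two elliptic curves meeting at one point, each with self-intersection $-1$. In both cases $X$ is not spin.
\end{proof}

\subsection{Two families of triple covers}

Let $\varphi=P/Q\colon\PP^1\to\PP^1$, where $P,Q$ are coprime binary forms of degree $n$. For $g\in\{3,4\}$ we define a polynomial $G$, a form $H_0$ and two finite sets $R,T\subset\PP^1$ as follows.
\begin{itemize}
\item If $g=3$, we assume that $n$ is even and put $R=\{0,\infty\}$, $T=\{1\}$,
$$H_0=P-Q,\qquad G=(x^2-P)(x^2-Q).$$
\item If $g=4$, we put $R=\{\pm2,\pm\frac12\}$, $T=\{\pm1\}$,
$$H_0=P^2-Q^2,\qquad G=(Qx-P)(Px-Q)(Qx^2-Px+Q)(Px^2-Qx+P).$$
\end{itemize}
The curves $y^3=G$ were found by looking for totally geodesic curves in two of the ball quotients of \cite{DM}. The proofs do not use this.

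We impose two conditions on $\varphi$.
\begin{itemize}
\item[(A)] It is branched only over $R\cup T$, with indices at most $6$ over $R$ and at most $3$ over $T$.
\item[(B)] There are three points of index $1$ over $R$ and a point of index $2$ over $T$.
\end{itemize}
Let $\ell_1,\ell_2,\ell_3$ and $\ell_0$ be linear forms vanishing at the points in (B), in that order. Let $i$ be the number of points of index $6$ over $R$, and $j$ the number of points of index $3$ over $T$. For $\varepsilon\in\{0,1\}$ put
$$H=\begin{cases}H_0\,\ell_1\ell_2/\ell_0^2&\text{if }\varepsilon=0,\\H_0\,\ell_1\ell_2\ell_3&\text{if }\varepsilon=1.\end{cases}$$
The equation
$$y^3=H\cdot G$$
defines a surface $Z\to\PP^1$. For $g=4$ it is a cyclic triple cover of $\PP^1\times\PP^1$, with branch divisor of bidegree $(6,6n+3\varepsilon)$. For $g=3$ it is the family of plane quartics $y^3z=H(x^2-Pz^2)(x^2-Qz^2)$, in which $x/z$ and $y/z$ take values in $\OO(n/2)$ and $\OO(n+\varepsilon)$. Let $f\colon X\to\PP^1$ be the relatively minimal smooth model of $Z$. It is a fibration of genus $g$.

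\begin{Proposition}\label{Triple}
The surface $X$ is simply connected, is not spin, and has maximal Picard number. Its invariants are
\begin{align*}
\chi(\OO_X)&=n-i-j+2+\varepsilon,&K_X^2&=4n-i-2j-6+5\varepsilon&&\text{if }g=3,\\
\chi(\OO_X)&=4n-i-j+3+\varepsilon,&K_X^2&=28n-i-3j-8+8\varepsilon&&\text{if }g=4.
\end{align*}
It is minimal if $\chi(\OO_X)\ge26$.
\end{Proposition}

\begin{proof}
The direct image of $\omega_{Z/\PP^1}$ is locally generated by $dx/y$ and the forms $x^m\,dx/y^2$ with $0\le m\le g-2$. Its degree is
$$\lambda_0=3n+5\varepsilon\quad(g=3),\qquad\qquad\lambda_0=14n+7\varepsilon\quad(g=4).$$
Let $d_s$ be the colength of $f_*\omega_{X/\PP^1}$ in this bundle at $s$, so that $\lambda=\lambda_0-\sum d_s$. If $Z$ is normal along its fibre over $s$, then $d_s$ is the sum of the geometric genera of the singularities on that fibre.

We first locate the multiple roots of $G$ in terms of $t=P/Q$. For $g=4$ the roots are $x=t$, $x=t^{-1}$ and the solutions of $x+x^{-1}=t$ and of $x+x^{-1}=t^{-1}$. For both values of $g$ one reads off the following.
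\begin{itemize}
\item At $t_0\in R$ there is one double root, with local equation $u^2=t-t_0$.
\item At $t_0\in T$ there are $g-1$ double roots and no simple roots. Each has local equation $u^2=(t-t_0)^2$.
\item If $g=4$, then at $t=0$ there are two double roots, $x=0$ and $x=\infty$, each with local equation $u^2=t^6$. Indeed, the roots near $x=0$ are $t$ and $t+t^3+\cdots$, and the set of roots is invariant under $x\mapsto x^{-1}$. The same holds at $t=\infty$, by the symmetry $t\mapsto t^{-1}$.
\end{itemize}
There are no other multiple roots. We claim that the singular fibres of $f$ are given by the following table, where $e$ is the ramification index of $\varphi$ at $s$. Rows (a) and (b) exclude the points in rows (d) and (e).
\begin{center}
\renewcommand{\arraystretch}{1.15}
\begin{tabular}{|c|l||c|c|c|}
\hline
&point $s$&$d_s$&$r_s$&$c_s$\\\hline
(a)&over $R$, $e\le5$&$0$&$2$&$2e-2$\\
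&over $R$, $e=6$&$1$&$0$&$1$\\\hline
(b)&over $T$, $e\le2$&$e(g-1)$&$2$&$4e-2$\\
&over $T$, $e=3$&$3(g-1)+1$&$0$&$g-1$\\\hline
(c)&over $0$ or $\infty$, if $g=4$&$2$&$0$&$2$\\\hline
(d)&zero of $\ell_1,\dots,\ell_{2+\varepsilon}$&$0$&$2g$&$3g+2$\\\hline
(e)&zero of $\ell_0$, if $\varepsilon=0$&$0$&$2g-2$&$6(g-1)$\\\hline
\end{tabular}
\end{center}
In checking it we also write $s$ for a local parameter. Since $\omega_{Z/\PP^1}$ is relatively ample, $X$ is the minimal resolution of $Z$ near any fibre on which $Z$ has only ADE singularities.

(a) The fibre of $Z$ is irreducible with one cusp, where $Z$ has equation $y^3=u^2-s^e$. For $e=1,\dots,6$ this is a smooth point or a singularity $A_2$, $D_4$, $E_6$, $E_8$, $\widetilde E_8$, respectively.

(b) Suppose first that $e=1$. Then $Z$ has $g-1$ singularities $y^3=s(u^2-s^2)$, of type $\widetilde E_6$, and is smooth elsewhere on the fibre. After resolving them, the fibre is $3C+E_1+E_2+E_3$. Here $C$ is the rational curve $y=0$. The $E_m$ are the exceptional elliptic curves together with, if $g=3$, the line $z=0$. They are disjoint and each meets $C$ transversely once, so $C^2=-1$. Contracting $C$ gives a reduced fibre made of three smooth curves through an ordinary triple point. Thus $(d_s,r_s,c_s)=(g-1,2,2)$.

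For $e=2,3$, pull this smooth model back by $s\mapsto s^e$. The colength is multiplied by $e$, and the pull-back has a single singularity, over the triple point. It is of type $D_4$ if $e=2$ and of type $\widetilde E_6$ if $e=3$. In the second case the three curves $E_m$ have self-intersection $-1$ on the resolution. If $g=3$, one of them is rational and is contracted.

(c) The fibre of $Z$ is irreducible with two cusps. At each of them $Z$ has a singularity $\widetilde E_8$.

(d) The surface $Z$ has a singularity $y^3=s(u^2-s)$, of type $E_6$. It also has a singularity $y^3=su$, of type $A_2$, at each of the $2g-4$ simple roots. Its reduced fibre is the line $y=0$ together with, if $g=3$, the line $z=0$. So $F_s$ is a tree of $3g+3$ rational curves.

(e) Here $H$ does not vanish. The fibre of $Z$ is irreducible, of geometric genus $1$, with $g-1$ cusps. At each of them $Z$ has a singularity $y^3=u^2-s^4$, of type $E_6$.

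This proves the claim. Put $N=n$ if $g=3$ and $N=4n$ if $g=4$. By the Riemann--Hurwitz formula there are $N+2$ points over $R\cup T$. Adding up the first column gives
$$\sum d_s=i+j+(g-1)\big(|T|\,n-2+2\varepsilon\big)+4n(g-3),\qquad\text{hence}\qquad\lambda=N-i-j+2g-2+\varepsilon.$$
Adding up the second column gives
$$\sum r_s=2(N+2-i-j)+(2+\varepsilon)(2g-2)+(1-\varepsilon)(2g-4)=2\lambda+2g.$$
The fibres (d) have only rational components, so Lemma \ref{Criterion} applies. Together with the third column it yields $q(X)=0$ and
$$\rho(X)=h^{1,1}(X)=2+\sum c_s=\begin{cases}6n-9i-8j+26+5\varepsilon&\text{if }g=3,\\12n-9i-7j+38+2\varepsilon&\text{if }g=4.\end{cases}$$
The invariants now follow from $\chi(\OO_X)=\lambda-g+1$ and $K_X^2=10\chi(\OO_X)-h^{1,1}(X)$.

The fibration has a section, namely $x=z=0$ if $g=3$ and $y=Qx-P=0$ if $g=4$. So it has no multiple fibres, and Lemma \ref{Simply} gives simple connectedness and minimality. Finally, $K_X$ has degree $1$ on the line $z=0$ in a fibre (d) if $g=3$, and on the elliptic curves in a fibre (c) if $g=4$. Hence $X$ is not spin.
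\end{proof}

\begin{proof}[Proof of Theorem \ref{SecondFam}]
Each of the two conditions forces $\chi\ge26$ and $K^2>0$. It therefore suffices to obtain $(K^2,\chi)$ from Proposition \ref{Triple}.

i) We take $g=3$ and the covers of Lemma \ref{Three}, so that $i=2\alpha+2\beta$ and $j=2\alpha+\gamma$. Choose $\varepsilon$ so that $M=\frac12(K^2-4\chi+14-\varepsilon)$ is an integer. Then $M\ge3$, and the equations to be solved are
$$M=5\alpha+3\beta+\gamma,\qquad n=\chi-2-\varepsilon+4\alpha+2\beta+\gamma.$$
Write $M=5\alpha+z$ with $3\le z\le7$. One of the two choices $(\beta,\gamma)=(0,z)$ and $(\beta,\gamma)=(1,z-3)$ makes $n$ even. The hypothesis of Lemma \ref{Three} reads $\chi\ge24+\varepsilon+3\alpha+4(\beta+\gamma)$. We have
$$3\alpha+4(\beta+\gamma)\le3\alpha+4z\le\frac{3M+119}{5}.$$
So the hypothesis holds as soon as $22\chi\ge3K^2+520+7\varepsilon$, which follows from i).

ii) We take $g=4$ and the covers of Lemma \ref{Four}, so that $i=2\alpha+\beta$ and $j=10\alpha+\gamma$. These covers are unramified over $\pm\frac12$, so (B) holds. Choose $\varepsilon$ so that $M=\frac12(K^2-7\chi+29-\varepsilon)$ is an integer. Then $M\ge20$, and the equations are
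$$M=26\alpha+3\beta+2\gamma,\qquad4n=\chi-3-\varepsilon+12\alpha+\beta+\gamma.$$
Write $M=26\alpha+z$ with $20\le z\le45$. There are four values $\beta\in\{0,\dots,7\}$ with $\beta\equiv z\pmod2$. For each of them $\gamma=(z-3\beta)/2$ is non-negative, and the four sums $\beta+\gamma=(z-\beta)/2$ are consecutive integers. So one of the four choices makes $n$ an integer. The hypothesis of Lemma \ref{Four} reads $\chi\ge19+\varepsilon+48\alpha+23\beta+11\gamma$. We have
$$48\alpha+23\beta+11\gamma=\frac{24}{13}M+\frac{95}{26}z+\frac{13}{2}\beta\le\frac{24M+2729}{13}.$$
So the hypothesis holds as soon as $97\chi\ge12K^2+3324+\varepsilon$, which follows from ii).
\end{proof}

\begin{Remark}
Take $g=4$, $\varepsilon=1$, $\beta=\gamma=0$ and $n=15\alpha+4$. The resulting surfaces have
$$\chi=48\alpha+20,\qquad K^2=388\alpha+112,\qquad\rho=h^{1,1}=92\alpha+88.$$
Their signature is $4\alpha-48$, which is positive for $\alpha\ge13$.
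\end{Remark}

\section{Deformation classes near the Noether line}\label{Near}

We now prove Theorem \ref{Deform}. Noether's inequality and $K^2\le\frac52\chi-11$ give $\chi\ge10$. If $\chi\in\{10,11\}$, the pair lies on the Noether line and the result is Persson's \cite[Theorem 1]{Pe2}. So we may assume that $\chi\ge12$.

\begin{Lemma}\label{GenusTwo}
Let $X$ be a minimal surface of general type with $\chi\ge12$ and $K^2\le\frac52\chi-11$. Then $X$ has a genus $2$ fibration over a curve of genus $b=q(X)$. Writing $K^2=2\lambda+k+8(b-1)$, we have $k\ge0$ and
\begin{equation}\label{Range}
\lambda\ge2k+11b+11.
\end{equation}
\end{Lemma}

\begin{proof}
Suppose that $q>0$. Since $K^2<4\chi$, the Albanese image is a curve \cite{Pa}. If $g$ is the genus of the Albanese fibres, the slope inequality \cite{X1} gives $K^2\ge(4-\frac4g)\chi$. Hence $g=2$.

Suppose that $q=0$. Since $K^2<3p_g-7$, the canonical map has degree $2$ onto a ruled surface \cite[Th\'eor\`eme 5.5]{Be1}. So $X$ has a pencil of hyperelliptic curves. By \cite[Theorem 1]{X2}, such a surface with $\chi>11$ and $K^2<\frac83(\chi-4)$ has a pencil of genus $2$. As $K^2>1$, the Hodge index theorem shows that this pencil has no base points.

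The slope inequality gives $k\ge0$, and \eqref{Range} is a restatement of $K^2\le\frac52\chi-11$.
\end{proof}

From now on we fix non-negative integers $b,\lambda,k$ satisfying \eqref{Range}. We use the structure theorem of Catanese and Pignatelli \cite[Section 4]{CP}. It describes the relatively minimal genus $2$ fibrations with these invariants by the following data.
\begin{itemize}
\item A curve $B$ of genus $b$, a bundle $V$ of rank $2$ and degree $\lambda$ on $B$, an effective divisor $\tau$ of degree $k$, and a line subbundle $\xi\subset\Sym^2V\otimes\OO_\tau$.

These determine a graded algebra $\mathcal A\subset\Sym V\otimes\mathbb C(B)$, equal to $\Sym V$ outside $\tau$. At a point of multiplicity $\nu$ in $\tau$, take a parameter $t$, a basis $x_0,x_1$ of $V$ and a quadratic form $\theta$ generating $\xi$. Then locally $\mathcal A=\OO_B[x_0,x_1,y]$, where $y=\theta/t^\nu$.
\item A section $w$ of the rank $7$ bundle $\EE=\mathcal A_6\otimes(\det V(\tau))^{-2}$.
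\end{itemize}
The relative canonical model is the double cover $z^2=w$ of $\operatorname{Proj}\mathcal A$. The data are subject to open conditions: these two surfaces have at most ADE singularities, and the curve $\Delta=\{w=0\}$ avoids the points $x_0=x_1=0$.

Let $\mathcal S$ be the algebraic stack of all quadruples $(B,V,\tau,\xi)$. It is smooth and irreducible, because this is true of the stack of triples $(B,V,\tau)$, and the choices of $\xi$ form a smooth family of irreducible varieties of dimension $2k$. Let $\mathcal N$ be the stack of quintuples $(B,V,\tau,\xi,w)$ that satisfy the open conditions. Locally on $\mathcal S$, the cohomology of $\EE$ is computed by a map between two vector bundles. Hence every irreducible component of $\mathcal N$ has dimension at least
$$D=\dim\mathcal S+\chi(\EE).$$
We need the following bound, which is modelled on Horikawa's description of the Noether line \cite{Ho}.

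\begin{Lemma}\label{Components}
The stack $\mathcal N$ has at most two irreducible components, and at most one unless $4$ divides $\lambda+k$.
\end{Lemma}

\begin{proof}
The locus in $\mathcal N$ where $h^1(\EE)=0$ is open in a vector bundle over an open substack of $\mathcal S$. So it is irreducible or empty. We will cover its complement by strata of dimension less than $D$ and, if $4\mid\lambda+k$, by one further irreducible stratum.

The bundle $\EE$ contains $\Sym^6V\otimes(\det V(\tau))^{-2}$ with torsion quotient. If $V$ is semistable, this subsheaf is semistable of slope $\lambda-2k>2b-2$, and then $h^1(\EE)=0$. So assume that $V$ is unstable, with Harder--Narasimhan sequence
$$0\to N'\to V\to N\to0,\qquad d=\deg N<\lambda/2.$$
For fixed $d$ this defines a stratum of codimension $\lambda-2d+b-1$ in $\mathcal S$. Choose local bases so that $x_1$ generates $N'$. Let $\EE_i\subset\EE$ be the subbundle of forms generically divisible by $x_1^i$. Put $G_i=\EE_i/\EE_{i+1}$ and $\gamma_i=\deg G_i$. The monomial $x_0^{6-i}x_1^i$ shows that
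$$\gamma_i\ge(6-i)d+i(\lambda-d)-2\lambda-2k.$$
For $i\ge3$ this is at least $\lambda-2k$, so $h^1(\EE_3)=0$.

\smallskip
\emph{Case 1: $w\notin H^0(\EE_1)$.} Let $A$ be the image of $\mathcal A_2$ in $N^2\otimes\mathbb C(B)$. It is a line bundle of degree $a\ge2d$. The bundle $G_0=A^3\otimes(\det V(\tau))^{-2}$ has a non-zero section, so $3a\ge2\lambda+2k$. Multiplying two elements of $\mathcal A_2$ by $x_0x_1$ or by $x_1^2$, we get
$$\gamma_1,\gamma_2\ \ge\ 2a-\lambda-2k\ \ge\ (\lambda-2k)/3\ >\ 2b-2.$$
Therefore $h^1(\EE)=h^1(G_0)\le b$. If $h^1(\EE)>0$, then $6d-2\lambda-2k\le\gamma_0\le2b-2$, and \eqref{Range} gives $\lambda-2d\ge2$. The codimension in $\mathcal S$ is then at least $b+1>h^1(\EE)$. So these quintuples form strata of dimension less than $D$.

\smallskip
\emph{Case 2: $w\in H^0(\EE_1)$.} Now $\Delta$ contains the section of $\operatorname{Proj}\mathcal A$ given generically by $x_1=0$. This section avoids the points $x_0=x_1=0$, so $y/x_0^2$ has no pole along it. Thus at each point of $\tau$ we may take
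$$\theta=x_1(\theta_0x_0+\theta_1x_1).$$
This condition on $\xi$ has codimension $k$.

Put $\mu=\min(\nu,\operatorname{ord}\theta_0)$. The coefficient of $x_0^4x_1^2$ in $x_0^3x_1y$ has a pole of order $\nu-\mu$. If $\mu>0$, then $\theta_1$ is a unit, and $\mathcal A_6$ contains
$$x_0^4\,(t^{\nu-\mu}y-t^{-\mu}\theta_0x_0x_1)=t^{-\mu}\theta_1x_0^4x_1^2.$$
Since $\max(\mu,\nu-\mu)\ge\nu/2$, it follows that $\gamma_2\ge2d-\frac32k$.

On the other hand, the coefficient of $x_0^5x_1$ in an element of $\mathcal A_6$ has a pole of order at most $\nu$. So
$$G_1\subset N^3\otimes N'^{-1}(-\tau),\qquad\gamma_1\le u:=4d-\lambda-k,$$
with equality exactly when $\theta_0$ is a unit at every point of $\tau$. The generic fibre of $\Delta$ is reduced, so $w$ has non-zero image in $H^0(G_1)$. Hence $u\ge0$, which gives $\gamma_2\ge(\lambda-2k)/2>2b-2$. Thus $h^1(\EE_2)=0$.

Let $\mathcal S'\subset\mathcal S$ be the stratum obtained by imposing the condition on $\xi$ and fixing $d$ and $\gamma_1\ge0$. Tensoring $V$ with a line bundle $L$ of degree $0$ preserves $\mathcal S'$ and multiplies $G_1$ by $L^2$. So, for fixed $B$, all fibres of the map to $\operatorname{Pic}^{\gamma_1}(B)$ given by $G_1$ are isomorphic. Effective divisors of degree $\gamma_1$ depend on $\gamma_1$ parameters. Hence the points of $\mathcal S'$ equipped with a non-zero section of $G_1$ form a stack of dimension
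$$\dim\mathcal S'-b+\gamma_1+1=\dim\mathcal S'+\chi(G_1).$$
The lifts of this section to $H^0(\EE_1)$ depend on $\chi(\EE_2)$ parameters. Here $G_0=N^6\otimes(\det V(\tau))^{-2}$. The corresponding stratum of $\mathcal N$ therefore has dimension at most
$$\dim\mathcal S'+\chi(\EE)-\chi(G_0)\le D-(\lambda-2d+b-1+k)-(6d-2\lambda-2k+1-b)=D-u.$$

It remains to consider $u=0$, that is, $4d=\lambda+k$. Then $G_1$ is trivial, $N'\cong N^3(-\tau)$, and $\theta_0$ is a unit along $\tau$. The extension $V$ splits, because $\lambda-2d>2b-2$. Such a quintuple is obtained by choosing $(B,N,\tau)$, then $\xi$ in an affine space of dimension $k$, and then $w$ in the vector space $H^0(\EE_1)$, whose dimension $1+\chi(\EE_2)$ is constant. So this stratum is irreducible or empty.
\end{proof}

It remains to put a surface with maximal Picard number in each component.

\begin{Proposition}\label{Quintics}
Let $m\in\{0,1,2,3,4\}$ satisfy $m\equiv-(\lambda+k)\pmod4$. Then $\mathcal N$ contains a fibration whose total space has maximal Picard number, and whose curve $\Delta$ is connected if and only if $m>0$.
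\end{Proposition}

\begin{proof}
We use two plane quintics, each with a centre of projection not lying on it. A line through the centre is called \emph{double} if it meets the quintic with multiplicities $(2,2,1)$, and \emph{triple} if the multiplicities are $(3,1,1)$.

The first quintic is
$$C_1\colon\ x(x^2-u^2)(x^2-v^2)=0,\qquad\text{with centre }u=v=0.$$
The lines $u=\pm v$ are double. The lines $u=0$ and $v=0$ are triple, and the local equation at the point of contact is $x^3=s^2x$, where $s$ is the parameter of the pencil. All other lines of the pencil are transverse to $C_1$.

The second quintic is the three-cuspidal quartic together with its bitangent:
$$C_2\colon\ z\,(u^2v^2-4u^3z-4v^3z+18uvz^2-27z^4)=0,\qquad\text{with centre }(u:v:z)=(3\zeta:3\zeta:1),$$
where $\zeta$ is a primitive cube root of unity. Its singularities are the three cusps $(3\zeta^i:3\zeta^{-i}:1)$ and the two tacnodes $(1:0:0)$ and $(0:1:0)$. In the chart $z=1$, the quartic restricts to $-(v-3)^2(4v+15)$ on $u=3$ and to $(u-3)^3(u+1)$ on $u=v$. It is invariant under $(u,v)\mapsto(\zeta u,\zeta^{-1}v)$ and under $(u,v)\mapsto(v,u)$. So the lines $u=3\zeta z$ and $v=3\zeta z$ are double, each passing through a cusp and a tacnode. The line $u=v$ is triple and tangent to the third cusp, with local equation $x^3=s^2$. These three lines contribute $7+7+4$ to the discriminant of the projection, which has degree $20$. The remaining contribution of $2$ comes from lines that contain no singular point.

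Put $n=(\lambda+k-m)/2$. Then $n\equiv m\pmod2$, and $2n\ge3k+11b+7$ by \eqref{Range}. We choose a quintic $C$ and the ramification of a degree $n$ cover over its triple lines as follows.
\begin{itemize}
\item If $k\ge2b+2$, take $C=C_1$, with a total of $k$ points of index $2$ over the two triple lines. This is possible because $k<n$.
\item If $k\le2b+1$, take $C=C_2$, with $k$ points of index $3$ and $\max(0,2b+2-2k)$ points of index $2$ over the triple line. This is possible because $\max(3k,4b+4-k)\le n$.
\end{itemize}
All other points over the triple lines have index $1$. In both cases the total ramification $\sigma=\sum(e-1)$ over these lines satisfies $2b+2\le\sigma<n$. Over the first double line prescribe a single point of index $n$. Over the second prescribe any partition of $n$ into $\sigma+1-2b\ge3$ parts.

These data satisfy the Riemann--Hurwitz formula for genus $b$. A branch datum over $\PP^1$ that satisfies this formula and has a totally ramified point is realizable \cite[Proposition 5.2]{EKS}. So we obtain a cover $\varphi\colon B\to\PP^1$ of the pencil, with $B$ of genus $b$. There are at least four points over the double lines, and we mark $m$ of them.

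Blow up the centre and pull the resulting ruled surface back by $\varphi$. Consider the divisor formed by the pull-back of $C$, the pull-back $S$ of the exceptional curve, and the $m$ marked fibres. It is divisible by $2$ because $5n+m$ is even. Let $X$ be the minimal resolution of a double cover branched along it. It has a genus $2$ fibration over $B$, with the following singular fibres.
\begin{itemize}
\item Over a double line the singularities are of type $A$ and $r_s=2$, unless the point is marked. At a marked point they are of types $A$ and $D$, and $r_s=4$. In both cases all components are rational.
\item At the $k$ chosen points of index $2$ for $C_1$, or of index $3$ for $C_2$, there is one singularity $\widetilde E_8$. The fibre of $X$ consists of two elliptic curves meeting once, so $r_s=0$.
\item At the other points over a triple line there is one singularity $D_4$, $A_2$ or $E_6$, and $r_s=2$.
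\item For $C_2$, the remaining singular fibres are irreducible and contain no singular point of the double cover. There $r_s$ is the order of the discriminant, so they contribute $2n$ in total.
\end{itemize}
In particular the fibration is relatively minimal. The double cover formulas give
$$\deg f_*\omega_{X/B}=2n+m-k=\lambda,\qquad K_{X/B}^2=2(2n+m)-k=2\lambda+k,$$
so it belongs to $\mathcal N$. The number of points over the double and triple lines is $2n+2-2b$ for $C_1$ and $n+2-2b$ for $C_2$. In both cases
$$\sum r_s=4n+4-4b-2k+2m=2\lambda+4(1-b).$$
By Lemma \ref{Criterion}, the surface $X$ has maximal Picard number.

Away from the $k$ singularities $\widetilde E_8$, the double cover is the relative canonical model and $\Delta$ is its branch curve. Moreover, $\Delta$ has no component in the $k$ fibres containing those singularities. If $m=0$, then $S$ is a connected component of $\Delta$. If $m>0$, every marked fibre meets every horizontal component, so $\Delta$ is connected.
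\end{proof}

\begin{proof}[Proof of Theorem \ref{Deform}]
Let $X$ be a minimal surface of general type with $\chi\ge12$ and $K^2\le\frac52\chi-11$. By Lemma \ref{GenusTwo} it defines a point of one of the stacks $\mathcal N$. Over $\mathcal N$ the relative canonical models form a flat family of surfaces with ADE singularities. By simultaneous resolution, the surfaces in one connected component of $\mathcal N$ are deformation equivalent. So it suffices to show that each connected component contains a surface from Proposition \ref{Quintics}.

If $4\nmid\lambda+k$, then $\mathcal N$ is irreducible by Lemma \ref{Components}, and we are done. Suppose that $4\mid\lambda+k$. The curves $\Delta$ form a flat family of reduced projective curves, so their number of connected components is locally constant on $\mathcal N$. Hence the surfaces with $m=0$ and $m=4$ lie in different connected components of $\mathcal N$. By Lemma \ref{Components} there are no others.
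\end{proof}

\begin{Remark}
The following questions remain open.
\begin{itemize}
\item Do the slopes of surfaces with maximal Picard number accumulate at $9$? Can the limit slope $\frac{97}{12}$ be exceeded by simply connected ones?
\item What is the supremum of the numbers $c$ such that every minimal surface of general type with $K^2\le c\chi$ and $\chi$ large can be deformed to a surface with maximal Picard number? By Theorem \ref{Deform} it is at least $\frac52$.
\end{itemize}
\end{Remark}

\end{document}
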